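\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wbo}{\preceq_W}
\newcommand{\sbo}{\preceq_B}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}

\title{Comparability in weak Bruhat order by packing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boretsky, Cornejo, Hodges, Horn, Lesnevich and McAllister proved that two
independent uniform permutations of $n$ letters satisfy
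$\sigma_1\wbo\sigma_2$ in weak Bruhat order with probability
$\exp((-\frac12+o(1))\,n\log n)$. We give a short elementary proof. A
comparable pair gives rise to $n$ disjoint squares inside the unit square, and
it follows that the probability is at most the volume of the unit ball in
$\R^n$. Placing points along the antidiagonals of a grid gives the lower bound
$(9\lceil\sqrt n\rceil)^{-n}$. The proof needs no tableaux, no estimates for
monotone subsequences, and no inequalities for linear extensions.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\sym{n}$ carries two classical partial orders, the weak
Bruhat order $\wbo$ and the strong Bruhat order $\sbo$; see \cite{BB05}. One
moves up in the weak order by swapping two adjacent entries that appear in
increasing order. In the strong order the two entries need not be adjacent.
This note explains, by an area argument in the plane, how rare it is for two
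permutations to be related in the weak order.

\subsection{Comparability}

Throughout, $\sigma_1$ and $\sigma_2$ are independent uniform elements of
$\sym{n}$, and $V_n$ is the volume of the Euclidean unit ball in $\R^n$. We
prove the main theorem of Boretsky, Cornejo, Hodges, Horn, Lesnevich and
McAllister \cite[Theorem~1.1]{BCHHLM26} in the following explicit form.

\begin{theorem}\label{thm:weak}
For every $n\ge1$,
\[
\bigl(9\lceil\sqrt n\,\rceil\bigr)^{-n}
\ \le\ \Prob(\sigma_1\wbo\sigma_2)\ \le\ V_n
\ \le\ \Bigl(\frac{2\pi e}{n}\Bigr)^{n/2}.
\]
In particular,
\[
\Prob(\sigma_1\wbo\sigma_2)=\exp\bigl(-\tfrac12 n\log n+O(n)\bigr),
\]
and the weak order has $(n!)^2\exp(-\frac12 n\log n+O(n))$ intervals.
\end{theorem}

The probability in question is the chance that, among $n$ random points dropped
one after another into the unit square, none lands southwest of an earlier one.
For the lower bound we force this to happen on a grid. For the upper bound we
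hang from each point the largest square that fits above the staircase of the
earlier points. These squares are disjoint, so their side lengths form a vector
in the unit ball. The side lengths are also half of a volume-preserving system
of coordinates, and this gives the bound $V_n$.

Hammett and Pittel \cite{HP08} placed $\Prob(\sigma_1\wbo\sigma_2)$ between
$\exp(-(1+o(1))n\log n)$ and $\exp(-\Theta(n))$. The proof of the exponent
$-\frac12$ in \cite{BCHHLM26} starts from the identity
$\Prob(\sigma_1\wbo\sigma_2)=\E\,e(P)/n!$, where $e(P)$ is the number of linear
extensions of a random two-dimensional order. Its lower bound uses the
Baik--Deift--Johansson theorem, Mirsky's theorem and an inequality of Bochkov
and Petrov. Its upper bound uses a second Bochkov--Petrov inequality, the RSK
correspondence, Greene's theorem, the hook length formula, a bound on the number
of partitions, and an induction on Young diagrams.

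The estimate is also available in other language, so we claim novelty only for
the proof and the bound $V_n$. Brightwell \cite{B92} determined $e(P)$ and its
mean up to exponential factors, in every dimension. Sidorenko's inequality
$e(P)e(\overline P)\ge n!$ for complementary two-dimensional orders
\cite{S91,BBS99} gives the lower bound $(n!)^{-1/2}$, which is better than ours
by an exponential factor. Elvey Price and Park \cite{EP26} point out that the
exponent also follows from the higher-dimensional Marcus--Tardos theorems of
Cibulka and Kyn\v{c}l \cite{CK17} and of Gunby and P\'alv\"olgyi \cite{GP19}.
By a much longer argument, they show that the $O(n)$ term is $\beta n+o(n)$ for
a constant $\beta$. We do not recover that refinement.

Several of our ingredients have precedents. The random point model is standard
\cite{W85}, and the weak order is translated into it in \cite{EP26}, following
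\cite{GP19}. Our lower bound uses the familiar idea of ordering each layer of a
poset freely, as in \cite{B92,BCHHLM26}. Taking the layers from a fixed grid
removes the need to estimate the height of a random order. Describing a point by
its position across the main diagonal and its height along it is basic to
\cite{EP26}, and bounding a sum of squared distances by disjoint areas is
folklore. The step that appears to be new is to measure each height from the
staircase of the earlier points. The whole upper bound then rests on the single
inequality \eqref{eq:packing}.

A second result of \cite{BCHHLM26} concerns the strong order.

\begin{theorem}[{\cite[Theorem~1.2]{BCHHLM26}}]\label{thm:strong}
As $n\to\infty$,
\[
\Prob(\sigma_1\sbo\sigma_2)\ \ge\ \exp\bigl(-(6+o(1))\sqrt n\,\log^{3/2}n\bigr).
\]
\end{theorem}

Christo and Michelen \cite{CM26} have since shown that this probability is
$\exp(-\Theta(\log^2n))$. For completeness we include a brief proof of
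Theorem~\ref{thm:strong}. It uses the construction of \cite{BCHHLM26} and only
shortens the verification.

\subsection{Organization}

Section~\ref{sec:background} records two facts from calculus and passes from
permutations to points. Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}.
Section~\ref{sec:strong}, which is independent of the rest, proves
Theorem~\ref{thm:strong}.

\section{Background}\label{sec:background}

\subsection{Analytic tools}

A \emph{shear} of $\R^N$ is a map that adds to one coordinate a continuous
function of the other coordinates and leaves those others unchanged. It is a
homeomorphism that translates each line parallel to one axis, so by Fubini's
theorem it preserves volume.

Since $e^{n(1-|s|^2)/2}\ge1$ on the unit ball, the Gaussian integral gives
\begin{equation}\label{eq:ball}
V_n\ \le\ \int_{\R^n}e^{n(1-|s|^2)/2}\,ds\ =\ \Bigl(\frac{2\pi e}{n}\Bigr)^{n/2}.
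\end{equation}

\subsection{Weak order and record sequences}

Write $\Inv(\sigma)=\{(i,k):i<k,\ \sigma(i)>\sigma(k)\}$. We use the standard
description of the right weak order \cite[Proposition~3.1.3]{BB05}, which may be
taken as its definition:
\[
\sigma\wbo\tau\quad\Longleftrightarrow\quad
\Inv(\sigma^{-1})\subseteq\Inv(\tau^{-1}).
\]

\begin{definition}
Points $(x_1,y_1),\dots,(x_n,y_n)$ of $(0,1)^2$ form a \emph{record sequence} if
\begin{equation}\label{eq:record}
x_k>x_i\quad\text{or}\quad y_k>y_i\qquad\text{whenever }i<k.
\end{equation}
Let $R_n\subseteq(0,1)^{2n}$ be the open set of all record sequences.
\end{definition}

\begin{lemma}\label{lem:points}
We have $\Prob(\sigma_1\wbo\sigma_2)=\vol(R_n)$.
\end{lemma}

\begin{proof}
Let $x_1,y_1,\dots,x_n,y_n$ be independent and uniform in $(0,1)$. Almost surely
they are distinct. Let $\sigma_1^{-1}(i)$ be the rank of $x_i$ among the $x$'s,
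counted from the smallest, and let $\sigma_2^{-1}(i)$ be the rank of $y_i$ among
the $y$'s, counted from the largest. Then $\sigma_1,\sigma_2$ are independent
and uniform. A pair $i<k$ is an inversion of $\sigma_1^{-1}$ exactly when
$x_k<x_i$, and of $\sigma_2^{-1}$ exactly when $y_k>y_i$. Hence
$\Inv(\sigma_1^{-1})\subseteq\Inv(\sigma_2^{-1})$ is equivalent to
\eqref{eq:record}.
\end{proof}

\section{The weak order}\label{sec:weak}

We now bound $\vol(R_n)$ from both sides.

\subsection{Lower bound via antidiagonals}

\begin{proposition}\label{prop:lower}
With $m=\lceil\sqrt n\,\rceil$, we have $\vol(R_n)\ge(9m)^{-n}$.
\end{proposition}

\begin{proof}
Cut the unit square into a $3m\times3m$ grid. Index the cells by
$(a,b)\in\{1,\dots,3m\}^2$, with $a$ increasing in $x$ and $b$ in $y$, and call
$a+b$ the \emph{level} of the cell. Draw $n$ independent uniform points, and
require for each $k$ that the $k$th point land in a previously empty cell of
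level $2m+\lceil k/m\rceil$.

This level lies between $2m+1$ and $3m$, so it has at least $2m$ cells. If the
earlier points met their requirements, they occupy fewer than $m$ of these
cells. The $k$th point therefore succeeds with conditional probability at least
$m/(3m)^2=1/(9m)$, and all $n$ points succeed with probability at least
$(9m)^{-n}$.

Suppose they do, and let $(a_k,b_k)$ be the cell of the $k$th point. For $i<k$,
the two cells are different and $a_k+b_k\ge a_i+b_i$. Thus $a_k>a_i$ or
$b_k>b_i$, which implies \eqref{eq:record}.
\end{proof}

\subsection{Upper bound via disjoint squares}

On a line, the sequences $0<x_1<\dots<x_n<1$ have volume $1/n!$ because their
gaps are volume-preserving coordinates that range over a simplex. We do the same
in the plane, with squares in place of gaps.

\begin{proposition}\label{prop:upper}
We have $\vol(R_n)\le V_n$.
\end{proposition}

\begin{proof}
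For $(x_1,y_1,\dots,x_n,y_n)\in\R^{2n}$ and $1\le k\le n$, put
\[
d_k=x_k-y_k,\qquad
s_k=\min\Bigl\{x_k,\ y_k,\ \min_{i<k}\max(x_k-x_i,\ y_k-y_i)\Bigr\},
\]
where the last entry is omitted for $k=1$.

For a record sequence, each $s_k$ is positive by \eqref{eq:record}. The open
squares
\[
Q_k=(x_k-s_k,\,x_k)\times(y_k-s_k,\,y_k)
\]
lie in the unit square, because $s_k\le x_k$ and $s_k\le y_k$. They are pairwise
disjoint: for $i<k$, the definition of $s_k$ gives $x_k-s_k\ge x_i$ or
$y_k-s_k\ge y_i$, so $Q_k$ lies to the right of $Q_i$ or above it. Adding their
areas, we get
\begin{equation}\label{eq:packing}
s_1^2+\dots+s_n^2\ \le\ 1.
\end{equation}
Thus the map $(x,y)\mapsto(d,s)$ sends $R_n$ into
\[
(-1,1)^n\times\{s\in(0,\infty)^n:|s|\le1\},
\]
a set of volume $2^n\cdot2^{-n}V_n=V_n$.

It remains to see that this map preserves volume. We have
\[
s_k=y_k+\min\Bigl\{d_k,\ 0,\ \min_{i<k}\max(d_k-x_i,\ -y_i)\Bigr\},
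\]
so $s_k-y_k$ is a continuous function of $d_k$ and the earlier points. For
$k=n,n-1,\dots,1$ in turn, replace $x_k$ by $d_k$ and then $y_k$ by $s_k$. At
stage $k$ the earlier points have not yet been changed, so each replacement is a
shear. The map is the composition of these $2n$ shears, and hence is a
volume-preserving bijection of $\R^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The inequalities follow from Lemma~\ref{lem:points},
Propositions~\ref{prop:lower} and~\ref{prop:upper}, and \eqref{eq:ball}. Since
$\lceil\sqrt n\,\rceil\le2\sqrt n$, taking logarithms gives
\[
-n\log18\ \le\ \log\Prob(\sigma_1\wbo\sigma_2)+\tfrac12n\log n
\ \le\ \tfrac12 n\log(2\pi e).
\]
The number of intervals is $(n!)^2\,\Prob(\sigma_1\wbo\sigma_2)$.
\end{proof}

\section{The lower bound for the strong order}\label{sec:strong}

Put $r_\sigma(a,b)=\#\{i\le a:\sigma(i)\le b\}$. We use two standard facts.
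First, $\sigma\sbo\tau$ if and only if $r_\sigma(a,b)\ge r_\tau(a,b)$ for all
$a,b$ \cite[Theorem~2.1.5]{BB05}. Second, if $X$ counts the marked items in a
uniform sample of fixed size at most $N$, drawn without replacement, then
$\E e^{\lambda(X-\E X)}\le e^{\lambda^2N/8}$ for all real $\lambda$
\cite[Section~6]{H63}. For an independent copy $X'$ of $X$ and $t>0$, Markov's
inequality with $\lambda=2t/N$ therefore gives
\begin{equation}\label{eq:hoeffding}
\Prob(X'-X>t)\le e^{-t^2/N}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $n$ be large, $t=\lceil\frac32\sqrt{n\log n}\,\rceil$ and $N=n-2t$. Given
$\alpha,\beta\in\sym{N}$, define $\sigma,\tau\in\sym{n}$ by
$\sigma(t+i)=t+\alpha(i)$ and $\tau(t+i)=t+\beta(i)$ for $1\le i\le N$, and by
$\sigma(j)=j$ and $\tau(j)=n+1-j$ at the other $2t$ positions.

If $a$ or $b$ lies outside the open interval $(t,n-t)$, then $\sigma$ preserves
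$\{1,\dots,a\}$ or $\{1,\dots,b\}$, so
$r_\sigma(a,b)=\min(a,b)\ge r_\tau(a,b)$. Otherwise
\[
r_\sigma(a,b)-r_\tau(a,b)=t+r_\alpha(a-t,b-t)-r_\beta(a-t,b-t).
\]
For independent uniform $\alpha,\beta$, this is negative with probability at
most $e^{-t^2/N}\le n^{-9/4}$, by \eqref{eq:hoeffding}. A union bound over $a,b$
shows that at least $(1-n^{-1/4})(N!)^2$ of the pairs constructed satisfy
$\sigma\sbo\tau$. Since $N!/n!\ge n^{-2t}$,
\[
\Prob(\sigma_1\sbo\sigma_2)\ \ge\ (1-n^{-1/4})\,n^{-4t}
\ =\ \exp\bigl(-(6+o(1))\sqrt n\,\log^{3/2}n\bigr).\qedhere
\]
\end{proof}

\end{document}
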